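# Localized States in Dipolar Bose-Einstein Condensates: A jump in contrast at a transition of second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized states can be ground states of a dipolar Bose-Einstein condensate in a tube without any phase coexistence. In the fully nonlocal effective one-dimensional model, at small dipolar length and near the self-binding threshold, we determine the ground states in the thermodynamic limit without an ansatz. At the transition, a single droplet immersed in the uniform superfluid costs no grand potential. Beyond it, such droplets form an array whose spacing diverges as $(\mu-\mu_c)^{-1/3}$, with an amplitude that we obtain explicitly. The contrast jumps from zero to almost one, yet the mean density and the superfluid fraction are continuous. Hence, neither localized ground states nor a jump in contrast imply a transition of first order.

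---

The idea that a crystal might carry a frictionless flow goes back to work on solid helium more than fifty years ago [1,2]. Such supersolids have since been realized in dipolar Bose-Einstein condensates (BECs) [3], where quantum fluctuations [4] arrest the collapse driven by the dipolar attraction.

For an infinite tube, unit-cell calculations find a continuous onset of density modulations at intermediate densities, and a discontinuous one at low and high densities [5,6]. Smith, Baillie and Blakie left open whether the low-density transition leads directly to insulating droplets or to some other arrangement [6]. Recent three-dimensional simulations classify it as first order, while noting that the optimal droplet spacing grows without bound close to it [9].

Steinberg, Maucher, Gurevich and Thiele [7] showed that a unit cell is too small to settle the order of the transition. By numerical continuation they found localized states, i.e., finite modulated patches in a uniform background. These can be ground states even where the primary bifurcation is supercritical. Building on work on colloidal crystals [8], they proposed that such states signal phase coexistence and thus a first-order transition. Their criterion has since been tested against a Maxwell construction in three dimensions [9]. All of these results are numerical. Rigorous work on positive-density ground states of the cubic nonlocal Gross-Pitaevskii equation establishes that the uniform state eventually loses its optimality [10].

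In this letter, we prove the existence of localized ground states for the one-dimensional model of Ref. [7], and we find the transition at which they appear in an open range of parameters. It is of second order although no mode softens and the contrast jumps. This is a third scenario besides roton softening and coexistence, and a counterexample to the proposed criterion. It belongs to de Gennes' class of nucleation-type transitions [11], familiar from commensurate-incommensurate systems [12], where long-range forces between defects are known to change the onset law [13]. What is new here is that the dipolar condensate realizes this scenario, and that it can be proved from the full functional.

We set $\hbar$ and the atomic mass to one. The transverse profile is a fixed Gaussian of width $l$ and anisotropy $\eta$. The axial interaction is then [5]

$$\hat U(q)=-a+b\,\hat k(Rq),\qquad \hat k(q)=1+q^2e^{q^2}\mathrm{Ei}(-q^2),$$

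with $a=2(a_{dd}-a_s)/l^2>0$, $b=6a_{dd}/[(1+\eta)l^2]$ and $R^2=\sqrt\eta\,l^2/2$. (The constant 1 in $\hat k$ is missing from the formula printed in the preprint of Ref. [7].) Quantum fluctuations add the energy density $\frac25\gamma_{QF}|\psi|^5$, where $\gamma_{QF}=256a_s^{5/2}(1+3a_{dd}^2/2a_s^2)/(15\pi l^3)$. In real space,

$$k(z)=\int_0^\infty s^2e^{-s^2-s|z|}\,ds .$$

Thus $k$ is positive and decreases with $|z|$. Moreover $\hat k>0$, $\int k=1$, $k(0)=\sqrt\pi/4$, $k\le2/|z|^3$ and $|k'|\le6/z^4$, with $z^4|k'|\to6$ at infinity.

We introduce

$$\varepsilon=\frac{\gamma_{QF}}{a^{3/2}R},\qquad \beta=\frac ba\,\varepsilon,$$

and measure lengths in units of $R$, particle numbers in units of $\sqrt a/\gamma_{QF}$, and the chemical potential $\mu$ in units of $(\varepsilon R)^{-2}$. With $\rho=|\psi|^2$, the grand potential of an $L$-periodic state is

$$\Omega=\int_0^L\Big[\frac{\varepsilon^2}2|\psi'|^2+\frac{f(\varepsilon\rho)}{\varepsilon}+\frac\beta2\rho\,k*\rho-\mu\rho\Big]dz,\qquad f(x)=-\frac{x^2}2+\frac25x^{5/2}.\tag{1}$$

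We study small $\varepsilon$ at finite $\beta$. At fixed $\eta$ this is the limit of small dipolar length, since $\varepsilon\propto1-a_s/a_{dd}\propto(a_{dd}/l)^{2/5}$.

Ground states are global minimizers of Eq. (1). The uniform state has density $n$, given by $\mu=\beta n+f'(\varepsilon n)$, and pressure $P_u$. We write

$$P_L=-\frac{\min\Omega}{L},\qquad P=\sup_LP_L,\qquad \Delta=P-P_u\ge0 .$$

Any periodic trial state fits a long ring after a slight dilation, so $P_L\to P$ as $L\to\infty$. The pressure $P$ is convex in $\mu$ and in $\beta$. We use the thermodynamic definition of order that underlies the Maxwell construction: a transition is of first order if the mean density $\bar n=\partial_\mu P$ jumps.

The constants in our result come from the local equation

$$-\tfrac12v''+[f'(v^2)+\lambda]v=0 .\tag{2}$$

Its first integral shows that a positive square-integrable solution exists exactly for $0<\lambda<25/216$, and that it is unique up to translation. Its grand potential and particle number are

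$$G(\lambda)=2\int_0^{v_{\max}}\sqrt{2\lambda v^2+2f(v^2)}\,dv,\qquad N(\lambda)=G'(\lambda).$$

Substituting $v=\sqrt{2\lambda t}\,\Phi(w)$, where $w=\frac25\sqrt{2\lambda t}$ and $\Phi^2(1-2w\Phi)=1$, and integrating by parts gives

$$G=\sqrt2\,\lambda^{3/2}\int_0^1\frac{t\,\Phi(w)^2}{\sqrt{1-t}}\,dt .$$

Lagrange inversion of $w\Phi=w(1-2w\Phi)^{-1/2}$ shows that $\Phi$ has positive Taylor coefficients. Its series converges up to the fold at $w=3^{-3/2}$, which covers all $\lambda<25/216$. Hence $G/\lambda^{3/2}$ is a power series in $\sqrt\lambda$ with positive coefficients.

It follows that $N'>0$ and that $\lambda N/G$ increases strictly from $3/2$. This ratio diverges at the upper end, where $N\to\infty$ while $G$ stays bounded. There is therefore exactly one $\lambda_*$ with $\lambda_*N_*=2G(\lambda_*)$, where $N_*=N(\lambda_*)$. We call its profile $v_*$ and define

$$\beta_*=\frac{\lambda_*}{k(0)N_*}.$$

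The function $2(\lambda N-G)/N^2$ has the derivative $2N'(2G-\lambda N)/N^3$, so its only maximum is at $\lambda_*$, with value $\beta_*k(0)$. In other words,

$$G-\lambda N+\tfrac12\beta_*k(0)N^2\ge0,\quad\text{with equality only at }\lambda=\lambda_* .\tag{3}$$

We can now state the main result. Fix any $A>0$ and consider $0<\mu\le A\varepsilon^2$, i.e., a physical chemical potential of at most $A/R^2$. The sign $\simeq$ means that the ratio of the two sides tends to one as $\varepsilon\to0$, uniformly in $\beta$ and $\mu$.

*For every sufficiently small $\varepsilon$ there is a self-binding threshold $\beta_0(\varepsilon)$, which tends to $\beta_*$, and an open interval of $\beta$ directly above it, of width $\simeq2A\varepsilon^2/[k(0)N_*]$. For each $\beta$ in this interval there is a critical value $\mu_c\simeq\frac12k(0)N_*(\beta-\beta_0)$ in $(0,A\varepsilon^2)$, with uniform density $n_c=n(\mu_c)>0$, such that the following holds.*

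*(i) For $\mu<\mu_c$ and $L\ge1/\varepsilon$, the uniform superfluid is the only ground state, up to a constant phase.*

*(ii) At $\mu=\mu_c$ the infinite line supports a localized ground state: one droplet of excess particle number $\simeq N_*$ in the background $n_c$, with the same grand potential as the uniform state.*

*(iii) For $\mu>\mu_c$ and large $L$, every ground state is an array of such droplets in the superfluid background. Its contrast is $1-O(\varepsilon^3)$, and each distance between neighboring droplets obeys*

$$d\simeq\Big[\frac{8\zeta(3)\beta_*N_*}{\mu-\mu_c}\Big]^{1/3}.\tag{4}$$

*(iv) The transition is of second order. The mean density is continuous at $\mu_c$, and above it*

$$\mu-\mu_c\simeq\frac{8\zeta(3)\beta_*}{N_*^2}\,(\bar n-n_c)^3 .\tag{5}$$

*The superfluid fraction is also continuous: $1-f_s=O(\bar n-n_c)$ at fixed $\varepsilon$ and $\beta$.*

At fixed small $\varepsilon$, Eqs. (4) and (5) are two-sided bounds all the way to $\mu_c$, so the exponents are exact.

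A simple picture explains these laws. Each droplet inserted into the superfluid gains $(\mu-\mu_c)N_*$. Droplets repel through the tail of $k$, with the lattice sum known from the droplet-array ansatz of Ref. [5]. The grand potential per length is then $-(\mu-\mu_c)N_*/d+2\zeta(3)\beta_*N_*^2/d^4$, and minimizing it gives Eq. (4). This picture ignores the superfluid between the droplets. If that mediated a net attraction at any distance, however large, the droplets could bind into a crystal and the transition would be of first order. The proof must exclude this, together with all other competing states.

We proceed in four steps. First, we show that any strong modulation is an isolated droplet. Second, we bound the response of the background. Third, a conserved stress ties the spacing to the pressure. Fourth, we integrate the resulting equation of state.

From now on $0<\mu\le A\varepsilon^2$, $L\ge1/\varepsilon$ and $\beta_*/2\le\beta\le2\beta_*$, so that $n\le C\varepsilon^2$. The positive constants $C$ and $c$ depend only on $A$. By $o(1)$ we mean a quantity that vanishes as $\varepsilon\to0$ and $\beta\to\beta_*$, uniformly in $\mu$, $L$ and the ground state. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot\rangle$ for the mean over a period.

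**First,** a ground state exists by the direct method. It is nonzero because the uniform state has $\Omega<0$. Up to a constant phase it is positive and solves

$$\frac{\varepsilon^2}2\psi''=V\psi,\qquad V=f'(\varepsilon\rho)+\beta k*\rho-\mu .\tag{6}$$

At the maximum of $\psi$ we have $V\le0$, which gives $\varepsilon\rho\le2$.

Let $m(z)=\int_{z-1}^{z+1}\rho$ and $\bar m(z)=m(z-1)+m(z+1)$. Let $\chi$ be the trapezoid that equals one on $[z-1,z+1]$ and vanishes outside $[z-2,z+2]$. Multiplying Eq. (6) by $\chi^2\psi$ and using $f'(x)\ge-x$ yields

$$\frac{\varepsilon^2}2\|(\chi\psi)'\|^2+\beta k(2)\,m(z)^2\le\varepsilon\int\chi^2\rho^2+C\varepsilon^2\bar m(z).\tag{7}$$

At the maximum of $m$ this gives $m\le C$. Hence $k*\rho$ and its derivative are uniformly bounded.

Now take ground states with $\varepsilon\to0$ and $\beta$ tending to a limit $\ge\beta_*$. Suppose that $\varepsilon\rho(z_\varepsilon)$ stays away from zero at some points $z_\varepsilon$. By Eq. (6), a subsequence of $\sqrt\varepsilon\,\psi(z_\varepsilon+\varepsilon y)$ converges locally in $C^2$. The limit is a nonzero square-integrable solution of Eq. (2) with $\lambda=\lim\beta\,k*\rho(z_\varepsilon)$.

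Since $k>0$, we have $\lambda\ge\beta k(0)N(\lambda)$. The inequality is strict if any further mass survives within a bounded distance of $z_\varepsilon$.

We compare with the state from which this peak has been removed. To this end, multiply $\psi$ by a cutoff that vanishes for $|y|\le Y$ and equals one for $|y|\ge Y+1$. Let $\varepsilon\to0$ and then $Y\to\infty$. The removed local energy is $G-\lambda N$, and the removed nonlocal energy is $\lambda N-\frac12\beta k(0)N^2$. Minimality therefore requires

$$\big[G-\lambda N+\tfrac12\beta k(0)N^2\big]+N\big[\lambda-\beta k(0)N\big]\le0 .$$

By Eq. (3) and the previous paragraph, both brackets are nonnegative, so both vanish. Thus $\beta\to\beta_*$, the limit profile is $v_*$, and no further mass survives at bounded distance.

We call $z_j$ a droplet if it is a local maximum of $\rho$ at which $\varepsilon\rho$ exceeds half the peak value of $v_*^2$. Droplets are numbered consecutively along the line. Let $D(z)$ be the distance to the nearest droplet, with $D=\infty$ if there is none, and let $d$ be the smallest spacing. Since $v_*$ has a single critical point, which is nondegenerate, the above argument shows

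$$\frac1d=o(1),\qquad\int_{z_j-1}^{z_j+1}\rho=N_*+o(1),\qquad\int_{z_j-1}^{z_j+1}|z-z_j|\,\rho=o(1).\tag{8}$$

It also shows that $\varepsilon\rho=o(1)$ wherever $D\ge1/2$. For fixed $\beta>\beta_*$ and small $\varepsilon$ there are no droplets, and $\varepsilon\rho\to0$ everywhere.

We sharpen the background bound to

$$\rho\le C\varepsilon^2\quad\text{wherever }D\ge1 .\tag{9}$$

For $1/2\le D\le5$ the nearby droplet ensures $V\ge c$. Comparison with exponentials in Eq. (6) then gives $\rho\le C\varepsilon^{-1}e^{-c/\varepsilon}\le\varepsilon^2/2$ for $1\le D\le4$.

Let $m_0$ be the maximum of $m$ on $\{D\ge3\}$. On this set $\bar m\le2\max(m_0,\varepsilon^2)$. Equation (7) with $\varepsilon\rho=o(1)$ gives $m_0=o(1)$. Next, $\|\chi\psi\|_\infty^2\le\|\chi\psi\|\,\|(\chi\psi)'\|$ implies

$$\varepsilon\int\chi^2\rho^2\le\frac{\varepsilon^2}4\|(\chi\psi)'\|^2+\bar m^3 .$$

Equation (7) becomes

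$$\frac{\varepsilon^2}4\|(\chi\psi)'\|^2+c\,m^2\le\bar m^3+C\varepsilon^2\bar m .$$

At the maximum this yields $m_0\le C\varepsilon^2$. At any point with $D\ge3$ it then yields $\|(\chi\psi)'\|\le C\varepsilon$. Together with $\|\chi\psi\|\le C\varepsilon$, this proves Eq. (9).

**Second,** we control the decay of $\sigma=\rho-n$. Define

$$h(\rho)=\frac{f(\varepsilon\rho)-f(\varepsilon n)}{\varepsilon}-f'(\varepsilon n)\sigma .$$

Then $V=h'(\rho)+\beta k*\sigma$ and

$$-\frac\Omega L-P_u=-\Big\langle\frac{\varepsilon^2}2\psi'^2+h+\frac\beta2\sigma\,k*\sigma\Big\rangle .\tag{10}$$

We have $\sigma h'\ge-\varepsilon\sigma^2$ and $|h|\le C|\sigma|$ everywhere, and $|h|\le C\varepsilon\sigma^2$ for $D\ge1$.

Let $B(z,r)=[z-r,z+r]$. If droplets are present, put

$$M=\sup_{D(z)\ge2}D(z)^{3/2}\,\|\sigma\|_{L^2(B(z,D(z)/2))},$$

which is finite by periodicity. The cell of a droplet is the set of points nearest to it, and it has length at least $d$. A dyadic covering and the Cauchy-Schwarz inequality give, for every cell,

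$$\int_{\text{cell},\,D\ge r}|\sigma|\le\frac{CM}r\qquad(r\ge1).\tag{11}$$

We claim that $M=o(1)$. Take a point $z_0$ with $r=D(z_0)\ge16$. Choose $0\le\theta\le1$ equal to one on $B(z_0,r/2)$, supported in $B(z_0,3r/4)$, with $|\theta'|\le C/r$. Set $\chi=\theta^2$ and $u=\chi\sigma$.

We multiply Eq. (6) by $\chi^2\sigma/\psi=\chi^2(\psi-n/\psi)$, a localized form of the test function of Brezis and Oswald [14]. The mixed term obeys

$$\Big|2\chi\chi'\frac{\sigma\psi'}{\psi}\Big|\le\frac12\chi^2\Big(1+\frac n\rho\Big)\psi'^2+2\chi'^2\frac{\sigma^2}{\rho+n}.$$

Since $|\sigma|\le\rho+n$, we obtain

$$\frac{\varepsilon^2}4\int\chi^2\psi'^2-\varepsilon\|u\|^2+\beta\int u\,k*u\le\varepsilon^2\int\chi'^2|\sigma|-\beta\int uT,\tag{12}$$

where

$$T(z)=(\chi\,k*\sigma-k*u)(z)=\int k(z-y)\,[\chi(z)-\chi(y)]\,\sigma(y)\,dy .$$

By Eq. (9), on the support of $\chi$,

$$\varepsilon^2\chi^2\psi'^2\ge c\chi^2\sigma'^2\ge\frac c2u'^2-C\varepsilon^2\chi'^2|\sigma| .$$

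We apply this to half of the gradient term in Eq. (12). The symbol $cq^2+\beta\hat k(q)-\varepsilon$ is bounded below by a positive constant for small $\varepsilon$. Also $\int\chi'^2|\sigma|=4\int\theta'^2|u|\le Cr^{-3/2}\|u\|$. Hence

$$\varepsilon^2\int\chi^2\psi'^2+\|u\|^2\le C\big(\varepsilon^2r^{-3/2}+\|T\|\big)^2,\tag{13}$$

where $\|T\|$ is taken over $B(z_0,3r/4)$.

We split the integral defining $T$ at $|y-z_0|=7r/8$. For the inner part we use $|\chi(z)-\chi(y)|\le C|z-y|/r$ and $\int|s|k(s)\,ds<\infty$. Its norm is at most $CMr^{-5/2}$.

For the outer part, Eqs. (8) and (11) give $\int_{B(z_0,t)}|\sigma|\le C(1+M)(1+t/d)$. With $k\le2/|z|^3$, a dyadic sum bounds this part pointwise by $C(1+M)r^{-2}(1/r+1/d)$. Altogether,

$$\|T\|\le C(1+M)\,r^{-3/2}\Big(\frac1r+\frac1d\Big).\tag{14}$$

We use Eqs. (13) and (14) for $r\ge\varepsilon^{-1/2}$. For $2\le r<\varepsilon^{-1/2}$, Eq. (9) directly gives $r^{3/2}\|\sigma\|_{L^2(B(z_0,r/2))}\le C\varepsilon$. Therefore

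$$M\le C\varepsilon+C(1+M)\big(\sqrt\varepsilon+1/d\big),$$

which proves $M=o(1)$.

Now let $z_0$ be the midpoint between two neighboring droplets, so that $r\ge d/2$, and put $J=B(z_0,r/2)$. On $J$ we have $k*\sigma=k*u+T$. Equations (13) and (14) then give

$$\int_J\big[\varepsilon^2\psi'^2+\sigma^2+(k*\sigma)^2\big]=o(1)\,r^{-3}.\tag{15}$$

If there is no droplet, the same calculation with $\chi=1$ over one period gives $\langle\sigma^2\rangle\le0$. A ground state without droplets is therefore uniform.

**Third,** we turn to the stress. The force that the excess densities on the two sides of a point $z$ exert on each other is $\beta F(z)$, with

$$F(z)=\iint_{x<z<y}\sigma(x)\sigma(y)\,|k'(y-x)|\,dx\,dy .$$

Differentiation gives $F'=\sigma\,(k*\sigma)'$. Together with Eq. (6), this shows that

$$\Pi=\frac{\varepsilon^2}2\psi'^2-h(\rho)-\beta\,\sigma\,k*\sigma+\beta F\tag{16}$$

does not depend on $z$. Such nonlocal first integrals are discussed in general in Ref. [15].

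We evaluate $\Pi$ by averaging over the interval $J$ in the gap between $z_p$ and $z_{p+1}$. By Eq. (15), the first three terms contribute $o(1)d^{-4}$.

In $F$, pairs with $y-x\le r/4$ lie in $B(z_0,3r/4)$. Each pair is counted for a set of $z$ of length at most $y-x$, and $\int|sk'(s)|\,ds=1$. Their averaged contribution is thus at most

$$\frac Cr\|\sigma\|^2_{L^2(B(z_0,3r/4))}\le CM^2d^{-4}.$$

For the remaining pairs, $|k'(y-x)|\le C(d+|x-z|+|y-z|)^{-4}$. We split $\sigma$ into cores, where $D\le1$, and the rest. In any interval of length $d$ the cores have $L^1$ norm at most $C$, and the rest has $L^1$ norm at most $CM$ by Eq. (11). Since $\sum_{i,j\ge0}(1+i+j)^{-4}$ converges, all terms that involve the rest add up to $O(M)d^{-4}$.

Only the core-core terms remain. By Eq. (8) and $z^4|k'|\to6$, we find for every $p$

$$\Pi=6\beta_*N_*^2\sum_{i\le p<j}\frac1{(z_j-z_i)^4}+o(1)\,d^{-4}.\tag{17}$$

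Thus the background never cancels the repulsion, whatever the spacing.

Equation (17) also forces the spacings to agree. Let $d_+$ be the largest one, and note that the sum contains $s$ pairs with $j-i=s$. At the smallest gap the sum is at least $d^{-4}+[\zeta(3)-1]d_+^{-4}$. At the largest gap it is at most $d_+^{-4}+[\zeta(3)-1]d^{-4}$. As $\Pi$ is the same in both,

$$[2-\zeta(3)]\,(d^{-4}-d_+^{-4})\le o(1)\,d^{-4}.$$

Because $\zeta(3)<2$, we conclude that

$$d_+=[1+o(1)]\,d,\qquad\Pi=[1+o(1)]\,\frac{6\zeta(3)\beta_*N_*^2}{d^4}.\tag{18}$$

In the thermodynamic limit, $\Pi$ equals the excess pressure. To see this, let $g(t)$ be the value of Eq. (10) for the dilated state $\psi(z/t)$:

$$g(t)=-\Big\langle\frac{\varepsilon^2}{2t^2}\psi'^2+h+\frac\beta2\sigma\,k_t*\sigma\Big\rangle,\qquad k_t(s)=t\,k(ts).$$

We have $g(t)\le\Delta$, and $g(1)\to\Delta$ as $L\to\infty$. At fixed $\varepsilon$, $g''$ is bounded on $[1/2,2]$ uniformly in $L$. Indeed, $\rho$ is bounded, $\langle\psi'^2\rangle$ is bounded because $g(1)\ge0$, and $\partial_t^2k_t$ is integrable. It follows that $g'(1)\to0$.

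On the other hand, $\langle F\rangle=\frac12\langle\sigma\,(|sk'|*\sigma)\rangle$. Averaging Eq. (16) over a period therefore gives $\Pi=g(1)+g'(1)$, and so

$$\Pi\to\Delta\quad\text{as }L\to\infty .\tag{19}$$

**Fourth,** we integrate the equation of state. Where $\Delta>0$, ground states on long rings are nonuniform and hence contain droplets. By Eqs. (18) and (19), their number per length is $[1+o(1)]\nu$, where

$$\nu=\Big[\frac{\Delta}{6\zeta(3)\beta_*N_*^2}\Big]^{1/4}.$$

By Eqs. (8) and (11), each cell contributes $N_*+o(1)$ to $\int\sigma$ and $k(0)N_*^2+o(1)$ to $\int\sigma\,k*\sigma$.

Wherever the derivatives of the convex function $P$ exist, they are the limits of the corresponding ground-state averages. This gives

$$\partial_\mu\Delta=\lim\langle\sigma\rangle,\qquad-\partial_\beta\Delta=\lim\big[\tfrac12\langle\sigma\,k*\sigma\rangle+n\langle\sigma\rangle\big].$$

On the set $\{\Delta>0\}$ we thus have, for almost every value of the variable concerned,

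$$\partial_\mu\nu^3=\frac{1+o(1)}{8\zeta(3)\beta_*N_*},\qquad-\partial_\beta\nu^3=[1+o(1)]\,\frac{k(0)}{16\zeta(3)\beta_*}.\tag{20}$$

The function $\nu^3$ is continuous everywhere and locally Lipschitz where it is positive, so Eq. (20) can be integrated.

Fix a small $\delta>0$ and take $\varepsilon$ small. At $\beta=\beta_*+\delta$ there are no droplets, so $\Delta=0$. At $\beta=\beta_*-\delta$ we use as a trial state an array of truncated profiles $v_*$ with a large fixed period. By Eq. (3) its grand potential per length has a negative limit as $\varepsilon\to0$, whereas $P_u\to0$. Hence $\Delta>0$ there.

By Eq. (20), there is a unique $\beta_c(\mu)$ in between such that $\Delta>0$ exactly for $\beta<\beta_c(\mu)$. Since $\delta$ is arbitrary, $\beta_c\to\beta_*$ uniformly in $\mu$. Integrating both parts of Eq. (20) from this boundary gives, for $\mu_2>\mu_1$,

$$\beta_c(\mu_2)-\beta_c(\mu_1)\simeq\frac{2(\mu_2-\mu_1)}{k(0)N_*}.$$

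We set $\beta_0=\beta_c(0^+)$. By continuity, states of negative energy exist at $\mu=0$ exactly for $\beta<\beta_0$, so $\beta_0$ is the self-binding threshold. Inverting $\beta_c$ gives the stated interval and $\mu_c$. For $\mu>\mu_c$,

$$\nu^3\simeq\frac{\mu-\mu_c}{8\zeta(3)\beta_*N_*}.$$

This is Eq. (4). The contrast follows from $\max\rho\ge c/\varepsilon$ and Eq. (9), which proves (iii).

A nonuniform ground state at some $\mu<\mu_c$ would have $\langle\sigma\rangle>0$. As a trial state it would make $\Delta$ positive at slightly larger $\mu$, which is impossible. This proves (i).

For (iv), note that $\bar n-n(\mu)\simeq N_*\nu$, while $n(\mu)-n_c\le C(\mu-\mu_c)=o(1)\nu$. This gives Eq. (5) for both one-sided derivatives of $P$. In particular, they coincide at $\mu_c$.

The same conclusion holds at fixed particle number. Joining two long segments costs a bounded energy, because $k$ has a finite first moment. The minimal energy per length $e(\bar n)$ is therefore convex, and it is the Legendre transform of $P$. At $n_c$ its first derivative is continuous, while its second derivative jumps from $\simeq\beta_*$ to zero.

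In one dimension the superfluid fraction is given by Leggett's formula $f_s^{-1}=\langle\rho\rangle\langle1/\rho\rangle$ [2,6]. Equation (6) reads $(\psi'/\psi)'+(\psi'/\psi)^2=2V/\varepsilon^2$. Evaluating it at the extrema of $\psi'/\psi$ gives $|\psi'/\psi|\le C/\varepsilon$.

Since $M\le1$, every point lies within a distance depending only on $n_c$ of a point where $\rho\ge n_c/2$. Hence $\rho\ge\rho_{\min}(\varepsilon,n_c)>0$, uniformly in $L$ and $\mu>\mu_c$. It follows that

$$f_s^{-1}-1=\Big\langle\frac{\langle\rho\rangle-\rho}{\rho}\Big\rangle\le\frac{2\langle|\sigma|\rangle}{\rho_{\min}}\le\frac{C}{\rho_{\min}\,d},$$

which completes (iv).

Finally, we construct the localized state. Keep $\varepsilon$ and $\beta$ fixed, let $\mu\downarrow\mu_c$, and take rings so long that $d\to\infty$. The integral of the bracket in Eq. (10) over a period is negative, so it is negative over at least one cell. We center that cell at the origin.

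A subsequence converges locally in $C^2$ to a solution $\psi_c$ of Eq. (6) on the line, with exactly one droplet. By Eq. (11), $\sigma_c$ is integrable, $\int\sigma_c\simeq N_*$, and $\psi_c^2\to n_c$ at infinity. Equation (11) also controls the tails of $h$ and of $\sigma\,k*\sigma$ uniformly. Fatou's lemma for the gradient term then gives

$$X[\psi_c]=\int_{\mathbb R}\Big[\frac{\varepsilon^2}2\psi_c'^2+h+\frac\beta2\sigma_c\,k*\sigma_c\Big]\le0 .$$

Conversely, $X\ge0$ for every state with $\psi-\sqrt{n_c}\in H^1\cap L^1$. Otherwise, truncating that state and repeating it with a long period would give $\Delta(\mu_c)>0$. Thus $X[\psi_c]=0$ and $\psi_c$ is a global minimizer. This proves (ii).

To conclude, we have shown that a dipolar condensate can pass from a uniform superfluid to a fully modulated state through a second-order transition without a soft mode. Indeed, the uniform state remains linearly stable throughout, since $\varepsilon^2q^2/4n+\beta\hat k(q)-\varepsilon>0$. In the regime considered, this answers the question of Ref. [6]: the state just beyond the low-density transition is a dilute array of droplets inside the superfluid, and its superfluid fraction tends to one at onset.

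This transition shows three features that are usually read as evidence of coexistence: a localized ground state, a jump in contrast, and a nearly flat chemical potential, Eq. (5). Our result does not contradict the first-order transition found in Ref. [7] at high density, where a Maxwell construction was carried out explicitly. It shows that localized states cannot replace that construction. The two cases differ in how they depend on system size at fixed $\bar n$. At coexistence a single patch grows with $L$, whereas here the number of separate patches does.

The proof concerns the mean-field functional (1), with a fixed transverse profile and small $\varepsilon/\beta$. It does not cover the dysprosium parameters of Ref. [7], where $\varepsilon/\beta\approx0.7$. It gives equal spacings only up to a relative error that vanishes with $\varepsilon$.

As an outlook, the three-dimensional tube has the same repulsive $1/z^3$ tail, and we conjecture that its low-density transition is of the same type. The diverging spacing noted in Ref. [9] makes this worth testing, with cells long enough to hold one droplet together with an extended superfluid background.

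---

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969).

[2] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[3] L. Tanzi et al., Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher et al., Phys. Rev. X **9**, 011051 (2019); L. Chomaz et al., Phys. Rev. X **9**, 021012 (2019).

[4] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011).

[5] P. B. Blakie, D. Baillie, L. Chomaz, and F. Ferlaino, Phys. Rev. Res. **2**, 043318 (2020).

[6] J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. A **107**, 033301 (2023).

[7] A. B. Steinberg, F. Maucher, S. V. Gurevich, and U. Thiele, arXiv:2407.09177; published as Phys. Rev. Res. **7**, L032044 (2025). Our references are to the preprint.

[8] U. Thiele, T. Frohoff-Hülsmann, S. Engelnkemper, E. Knobloch, and A. J. Archer, New J. Phys. **21**, 123021 (2019).

[9] W. K. Wong, arXiv:2610.12511.

[10] M. Lewin and P. T. Nam, arXiv:2310.03495.

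[11] P. G. de Gennes, in *Fluctuations, Instabilities, and Phase Transitions*, edited by T. Riste (Plenum, New York, 1975).

[12] P. Bak, Rep. Prog. Phys. **45**, 587 (1982).

[13] V. L. Pokrovsky and A. Virosztek, J. Phys. C **16**, 4513 (1983).

[14] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[15] B. Bakker and A. Scheel, Forum Math. Sigma **6**, e22 (2018).
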